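\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bag}{\mathtt{bag}}
\newcommand{\torso}{\mathtt{torso}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CMSO}{\mathsf{CMSO}_2}

\title{Dynamic treewidth by static rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dynamic treewidth theorem of Korhonen, Majewski, Nadara, Pilipczuk, and Soko\l{}owski [FOCS 2023]. For an $n$-vertex graph undergoing edge insertions and deletions, our data structure holds a tree decomposition of width at most $6k+5$, or correctly reports that the treewidth exceeds $k$. It can also track any fixed $\CMSO$ property. The amortized update time is $2^{O(k^3)}\log^4 n$, which is within the bound of the original theorem. Like Korhonen [FOCS 2025], who obtains width $9k+8$ in logarithmic time, we keep a hierarchy of well-linked edge sets. However, our only operation is to discard the top of the hierarchy and recompute it by a static algorithm, with a binary counter deciding how much to discard. The proof needs no rotations and no potential function.
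\end{abstract}

\section{Introduction}

\paragraph*{Treewidth.}
A tree decomposition of small width cuts a graph along small separators, so that many hard problems can be solved by dynamic programming. By Courcelle's Theorem~\cite{Cou90}, this applies to every property expressible in the logic $\CMSO$. For a static graph of bounded treewidth, an optimal decomposition can be found in linear time~\cite{Bod96}.

\paragraph*{Dynamic treewidth.}
Bodlaender~\cite{Bod93} asked whether a decomposition, and the dynamic programming on it, can be kept up to date while edges are inserted and deleted. The following results are the most relevant for us.
\begin{itemize}
\item Bodlaender~\cite{Bod93} solved the case of treewidth $2$ with logarithmic update time. For graphs of bounded degree, Goranci et al.~\cite{GRST21} obtained an $n^{o(1)}$-approximation with update time $n^{o(1)}$.
\item Korhonen, Majewski, Nadara, Pilipczuk, and Soko\l{}owski~\cite{KMNPS23} handled every treewidth bound $k$, with width $6k+5$ and amortized update time $2^{k^{O(1)}\sqrt{\log n\log\log n}}$. Their proof repairs a prefix of the decomposition using an optimal \emph{closure}, obtained from the Dealternation Lemma and from Bodlaender--Kloks dynamic programming. A recursive height reduction scheme and a potential function control the running time.
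\item Korhonen~\cite{Kor25} achieved amortized update time $2^{O(k)}\log n$ with the larger width $9k+8$. This is the simplest approach we know of, and later work builds on it~\cite{BHJK25,DPRSW26}. He maintains a tree of \emph{well-linked} edge sets by local splits and contractions. These implement two procedures, one that rotates leaves up to the root and one that fixes unbalanced nodes. The analysis uses a potential similar to that of splay trees.
\end{itemize}

\paragraph*{Our contribution.}
We give a short proof of the following statement.

\begin{theorem}\label{thm:main}
There is a deterministic data structure that is initialized with $k\in\mathbb{N}$ and an edgeless $n$-vertex graph $G$, and processes edge insertions and deletions in $G$. At all times it holds either a tree decomposition of $G$ of width at most $6k+5$ or the marker ``Treewidth too large'', and it holds the marker only if $\tw(G)>k$. Initialization takes time $O(n)$, and an update takes amortized time $2^{O(k^3)}\log^4 n$.

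If a $\CMSO$ sentence $\varphi$ is given at initialization, the data structure also reports whether $G\models\varphi$ whenever the marker is absent. This multiplies both time bounds by a computable function of $k$ and $\varphi$.
\end{theorem}

Since $\log^4 n\le 2^{4\sqrt{\log n\log\log n}}$, this implies the whole of \cite[Theorem~1.1]{KMNPS23}. The update time is worse than that of~\cite{Kor25}, and the width is better. Besides textbook facts, we use only Menger's theorem, Bodlaender's static algorithm, and the compositionality of $\CMSO$. All three are also used in~\cite{KMNPS23}, and we invoke no lemma of \cite{KMNPS23} or~\cite{Kor25}.

\paragraph*{Relation to earlier techniques.}
Our invariant is Korhonen's: the hierarchies below are his downwards well-linked superbranch decompositions~\cite{Kor25,Kor25lean}, which have their roots in~\cite{RS91}. We also take from him the idea of placing a loop at every vertex, and that of expanding each node into a small tree decomposition. Lemma~\ref{lem:split} combines his partition and transitivity lemmas, which we prove together from Menger's theorem. The rebuilding schedule is the logarithmic method of Bentley and Saxe~\cite{BS80}; periodic rebuilding is also common for hierarchies of vertex sparsifiers, see e.g.~\cite{CGHPS20}. The idea of postponing insertions is due to Eppstein et al.~\cite{EGIS96}, and it serves the same purpose in~\cite{KMNPS23}.

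What we add is Lemma~\ref{lem:torso} and the way it is used. The lemma says that replacing any number of disjoint well-linked sets by cliques on their boundaries leaves treewidth at most $3\tw(G)+2$. Its proof charges new bag entries to disjoint paths, in the spirit of~\cite{Tho90,BD02} and \cite[Lemma~2.1]{KMNPS23}. The lemma lets a static algorithm rebuild an arbitrarily large prefix of the hierarchy, which makes the rotations, the rebalancing, and the potential of~\cite{Kor25} unnecessary. It also gives the width $6k+5$.

\paragraph*{Organization.}
Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:prelim} lists our tools and states the main lemma, which assumes a bound on the treewidth. We study well-linked sets in Section~\ref{sec:wl}, build hierarchies in Section~\ref{sec:build}, and update them in Section~\ref{sec:update}. Section~\ref{sec:wrap} proves the main lemma, Section~\ref{sec:concl} has closing remarks, and Appendix~\ref{sec:final} derives Theorem~\ref{thm:main}.

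\section{Overview}\label{sec:overview}

The boundary of a set of edges consists of the vertices it shares with the other edges. The set is well-linked if it can connect any two disjoint, equally large parts of its boundary by disjoint paths. We store a recursive partition of the edges into well-linked sets, with boundedly many parts at each step.

An update of an edge $uv$ can spoil only the sets on at most three root-to-leaf paths. We discard these sets and are left with a family $\F$ of intact subtrees. We regard each of them as a clique on its boundary. The resulting graph has treewidth at most $3\tw(G)+2$, so it has small balanced separators. Cutting along them recursively, and splitting the sides into well-linked sets, gives a new top of height $O(\log n)$ in time nearly linear in $|\F|$. The treewidth bound refers to $G$ itself, so it does not deteriorate over repeated rebuilds.

Each update thus adds a layer of height $O(\log n)$. To stop the layers from piling up, an update whose number is divisible by $2^j$ also discards the layers made by the previous $2^j-1$ updates. Then there are only $O(\log n)$ layers, the height is $O(\log^2 n)$, and the running time follows by summing over $j$.

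\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and we assume $n\ge 4$. Amortized time $\tau$ means that for every $q$, the first $q$ updates take total time at most $q\tau$.

\paragraph{Graphs.}
A \emph{separation} of a graph $H$ is a pair $(X,Y)$ with $X\cup Y=V(H)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Disjoint paths are always vertex-disjoint. We use Menger's theorem in its usual algorithmic form, given by augmenting paths.

\begin{theorem}[Menger]\label{thm:menger}
Given a graph $H$ and disjoint sets $P,Q\subseteq V(H)$, each of size $p$, one can find in time $O((p+1)(|V(H)|+|E(H)|))$ either $p$ disjoint $P$--$Q$ paths, or a separation $(X,Y)$ with $P\subseteq X$, $Q\subseteq Y$, and $|X\cap Y|<p$.
\end{theorem}

\paragraph{Tree decompositions.}
A \emph{tree decomposition} of $H$ is a tree $T$ with a set $\bag(x)\subseteq V(H)$ for each node $x$, subject to two conditions. Every edge has both ends in some bag, and for every vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. The \emph{width} is the largest bag size minus one, and $\tw(H)$ is the least possible width.

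We use the following textbook facts~\cite[Chapter~7]{CFK15}. Every clique lies in a bag. If $xy$ is an edge of $T$, then every path between vertices occurring on opposite sides of $xy$ meets $\bag(x)\cap\bag(y)$. By copying bags, the maximum degree of $T$ can be reduced to $3$. Subgraphs of $H$ have treewidth at most $\tw(H)$, and $|E(H)|\le\tw(H)\cdot|V(H)|$.

\begin{theorem}[\cite{Bod96}]\label{thm:bod}
Given a graph $H$ of treewidth at most $w$, one can compute a minimum-width tree decomposition of $H$ with $O(|V(H)|)$ nodes in time $2^{O(w^3)}|V(H)|$.
\end{theorem}

\paragraph{Logic.}
$\CMSO$ is monadic second-order logic with quantification over vertex sets and edge sets, and with tests of set sizes modulo constants. A \emph{boundaried graph} is a graph with a list of distinct vertices, its boundary. A boundaried graph $H$ is \emph{glued} from edge-disjoint boundaried graphs $H_1,\dots,H_d$ if it is their union, every vertex shared by two of them is on the boundary of both, and every boundary vertex of $H$ is on the boundary of some $H_i$. The \emph{pattern} of the gluing records the lengths of the $d+1$ lists and which of their entries coincide. All we need about the logic is the following standard fact, which underlies Courcelle's Theorem.

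\begin{theorem}[\cite{Cou90}; see also \cite{CE12,Mak04}]\label{thm:types}
From a $\CMSO$ sentence $\varphi$ and an integer $w$ one can compute a finite set of \emph{types}, and an algorithm that assigns a type to each boundaried graph with at most $w$ boundary vertices, such that the following holds for these graphs. Whether a graph satisfies $\varphi$ is computable from its type. The type of a glued graph is computable from the pattern and the types of the pieces.
\end{theorem}

\paragraph{The problem with a promise.}
Most of the paper is devoted to the next lemma. Note that its width bound refers to the current treewidth, and not to the promised bound $K$.

\begin{lemma}\label{lem:promise}
Let $K\ge1$ be given, and let $G$ be an initially edgeless dynamic graph on $n$ vertices with $\tw(G)\le K$ at all times. One can maintain a tree decomposition of $G$ of width at most $6\tw(G)+5$, together with the value of its width, with initialization time $O(n)$ and amortized update time $2^{O(K^3)}\log^4 n$. One can also maintain whether $G$ satisfies a given $\CMSO$ sentence $\varphi$, at the cost of a factor computable from $K$ and $\varphi$.
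\end{lemma}

In Sections~\ref{sec:wl}--\ref{sec:wrap} we assume that $\tw(G)\le K$, and we set
\[ w=3K+3\qquad\text{and}\qquad \Delta=2^{2w+1}. \]

\section{Well-linked sets}\label{sec:wl}

Place a permanent loop $\ell_v$ at every vertex $v$, and let $E$ be the set of all edges and loops. Loops have no effect on paths or on tree decompositions. For $A\subseteq E$, let $V(A)$ be the set of ends of the elements of $A$. The \emph{boundary} and the \emph{interior} of $A$ are
\[ \partial A=V(A)\cap V(E\setminus A)\qquad\text{and}\qquad \inter A=V(A)\setminus\partial A. \]

\begin{definition}
A nonempty set $A\subseteq E$ is \emph{well-linked} if for all disjoint $P,Q\subseteq\partial A$ with $|P|=|Q|$, there are $|P|$ disjoint $P$--$Q$ paths with edges in $A$ and inner vertices in $\inter A$.
\end{definition}

Singletons are well-linked. So are the nonempty sets with empty boundary, such as $E$.

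\begin{definition}
A \emph{packing} is a family $\F$ of pairwise disjoint well-linked sets. Let $W(\F)=\bigcup_{B\in\F}\partial B$. The graph $\torso(\F)$ on the vertex set $W(\F)$ is the union of the cliques on the sets $\partial B$, for $B\in\F$.
\end{definition}

All edges at a vertex of $\inter B$ belong to $B$. Hence the interiors of the members of $\F$ are disjoint from each other and from $W(\F)$, and $\partial(\bigcup\F)\subseteq W(\F)$. For the same reason, if $\F$ is the disjoint union of $\F_1$ and $\F_2$, then
\begin{equation}\label{eq:bd}
\textstyle\partial(\bigcup\F_1)=W(\F_1)\cap\bigl(W(\F_2)\cup\partial(\bigcup\F)\bigr).
\end{equation}

\subsection{Torso Lemma}

\begin{lemma}[Torso Lemma]\label{lem:torso}
Every packing $\F$ satisfies $\tw(\torso(\F))\le 3\tw(G)+2$. In particular, every well-linked set $B$ satisfies $|\partial B|\le 3\tw(G)+3\le w$.
\end{lemma}

\begin{proof}
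Let $(T,\bag)$ be a minimum-width tree decomposition of $G$ with maximum degree at most $3$. For each $B\in\F$, choose a node $c_B$ of $T$ that minimizes
\[ d_B(x)=\sum_{v\in\partial B}\dist_T(x,T_v). \]

Consider an edge $xy$ of $T$ with $c_B$ on the side of $x$. Let $P$ be the set of those $v\in\partial B$ for which $T_v$ lies entirely on the side of $y$. We claim that
\begin{equation}\label{eq:charge}
|P|\le|\bag(x)\cap\inter B|.
\end{equation}
Define $Q$ in the same way for the side of $x$, so that $d_B(y)-d_B(x)=|Q|-|P|$. The distance to a subtree is convex along every path of $T$, and therefore so is $d_B$. Thus $d_B$ does not decrease along paths that start at $c_B$, and $|Q|\ge|P|$. As $B$ is well-linked, there are $|P|$ disjoint paths from $P$ to a subset of $Q$ with inner vertices in $\inter B$. Each of them meets $\bag(x)\cap\bag(y)$. This set avoids $P\cup Q$, so each path meets it in an inner vertex, and \eqref{eq:charge} follows.

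Now restrict all bags to $W(\F)$. Then, for each $B\in\F$ and $v\in\partial B$, add $v$ to every bag on the path from $T_v$ to $c_B$. The occurrences of each vertex stay connected, and the bag of $c_B$ contains $\partial B$. So we obtain a tree decomposition of $\torso(\F)$.

If a vertex $v\notin\bag(x)$ is added to the bag of $x$ because of $B$, then $v$ lies in the set $P$ for the edge $xy$ that leads from $x$ towards $T_v$. There are at most three edges at $x$. By~\eqref{eq:charge}, the new bag of $x$ has size at most
\[ |\bag(x)\cap W(\F)|+3\sum_{B\in\F}|\bag(x)\cap\inter B|\ \le\ 3\,|\bag(x)|. \]
This proves the first assertion. For the second, note that $\torso(\{B\})$ is a clique on $\partial B$.
\end{proof}

\subsection{Splitting Lemma}

Our algorithms never look inside the members of a packing. A packing $\F$ is given by pointers to its members, their boundaries, and the set $\partial(\bigcup\F)$. By Lemma~\ref{lem:torso}, we can construct $\torso(\F)$ and evaluate~\eqref{eq:bd} in time $w^{O(1)}|\F|$. Here we renumber vertices using one reusable array of length $n$.

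\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $\F$ be a nonempty packing and let $b=|\partial(\bigcup\F)|$. In time $2^{O(b)}w^{O(1)}|\F|$ one can partition $\F$ into at most $2^b$ packings whose unions are well-linked.
\end{lemma}

\begin{proof}
Let $A=\bigcup\F$. For each of the at most $3^b$ pairs of disjoint sets $P,Q\subseteq\partial A$ of equal size, apply Theorem~\ref{thm:menger} to the graph $\torso(\F)-R$, where $R=\partial A\setminus(P\cup Q)$.

\emph{Case 1: every pair yields paths.} We show that $A$ is well-linked, so that we can return $\{\F\}$. Fix $P$ and $Q$. Shortcut their paths until they are induced, and direct them from $P$ to $Q$. Assign each arc to a member $B\in\F$ such that $\partial B$ contains both its ends. An induced path has at most one edge inside a clique. Hence the arcs assigned to $B$ form a matching from a set $P_B\subseteq\partial B$ to a disjoint set $Q_B\subseteq\partial B$. For every $B$, replace this matching by $|P_B|$ disjoint paths directed from $P_B$ to $Q_B$, with edges in $B$ and inner vertices in $\inter B$.

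The indegrees and outdegrees of the vertices of $W(\F)$ do not change, and each new vertex has indegree and outdegree $1$. So the result consists of $|P|$ disjoint $P$--$Q$ paths with edges in $A$, and possibly some cycles. An inner vertex of these paths is either an inner vertex of an original path or lies in some $\inter B$. In both cases it is outside $\partial A$, as required.

\emph{Case 2: some pair yields a separation $(X,Y)$.} Each clique $\partial B$ lies in $X\cup R$ or in $Y\cup R$. Let $\F_1$ consist of the members with $\partial B\subseteq X\cup R$, and let $\F_2=\F\setminus\F_1$. Since $P\subseteq X$ and $Q\subseteq Y$, equation~\eqref{eq:bd} gives
\[ \textstyle\partial(\bigcup\F_1)\subseteq (X\cap Y)\cup P\cup R\qquad\text{and}\qquad\partial(\bigcup\F_2)\subseteq (X\cap Y)\cup Q\cup R. \]
As $|X\cap Y|<|P|=|Q|$, both boundaries have size less than $b$. In particular, neither $\F_1$ nor $\F_2$ equals $\F$, so both are nonempty. We recurse on both. The recursion is binary and has depth at most $b$, which bounds the number of parts and the running time.
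\end{proof}

\section{Building a hierarchy}\label{sec:build}

\begin{definition}
A \emph{hierarchy over} a packing $\F$ is a rooted tree whose nodes are well-linked sets. Its leaves are the members of $\F$, and every inner node has between $2$ and $\Delta$ children and is their union. Its \emph{height} is the largest number of inner nodes on a root-to-leaf path. A \emph{hierarchy of $G$} is a hierarchy over the singletons of $E$.
\end{definition}

A node is stored as a record that holds its boundary and pointers to its parent and children. Its edges are not listed.

A \emph{local decomposition} of $\F$ is a minimum-width tree decomposition of $\torso(\F)$ that has maximum degree at most $3$ and, for each $B\in\F$, a separate \emph{marked} leaf with bag $\partial B$. By Lemma~\ref{lem:torso}, its bags have size at most $w$. It can be computed in time $2^{O(K^3)}|\F|$: apply Theorem~\ref{thm:bod}, attach a leaf for each clique $\partial B$ to a bag that contains it, and reduce the degrees. (To locate such a bag, root the tree and take the deepest among the top nodes of the subtrees $T_v$, $v\in\partial B$.)

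\begin{lemma}\label{lem:build}
Given a packing $\F$ whose union is well-linked, one can compute a hierarchy over $\F$ of height $O(\log n)$ in time $2^{O(K^3)}|\F|\log n$.
\end{lemma}

\begin{proof}
Let $m=|\F|$. If $m=1$, return a single leaf. Otherwise, compute a local decomposition of $\F$. Some edge of it has at most $2m/3$ marked leaves on each side. Indeed, if not, direct every edge towards its side with more than $2m/3$ marked leaves, and consider a sink. The sink is not a marked leaf, because $1\le 2m/3$. Each of its at most three branches has fewer than $m/3$ marked leaves, a contradiction.

Such an edge partitions $\F$ into nonempty packings $\F_1$ and $\F_2$. The set $W(\F_1)\cap W(\F_2)$ lies in a bag, so it has size at most $w$. Also $|\partial(\bigcup\F)|\le w$, by Lemma~\ref{lem:torso}. Hence~\eqref{eq:bd} gives $|\partial(\bigcup\F_i)|\le 2w$ for $i=1,2$. Applying Lemma~\ref{lem:split} to $\F_1$ and $\F_2$, we partition $\F$ into between $2$ and $2\cdot2^{2w}=\Delta$ packings with well-linked unions. Build hierarchies over them recursively, and make their roots the children of a new node $\bigcup\F$.

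Each of these packings has at most $2m/3$ members, and $m\le|E|\le n^2$. So the recursion has depth $O(\log n)$. Each of its levels takes time $2^{O(K^3)}m$.
\end{proof}

\section{Updating the hierarchy}\label{sec:update}

\subsection{Algorithm description}

We maintain a hierarchy of $G$, and a balanced search tree that maps each element of $E$ to its leaf. Initially all boundaries are empty, so we start with a balanced binary tree on the $n$ loops.

The updates are grouped into \emph{phases} of length $n$, and are numbered $t=1,\dots,n$ within each phase. Let $t^-$ be the number obtained from $t$ by clearing its lowest binary digit equal to $1$. Every inner node carries a \emph{stamp}, which is $0$ at the start of a phase. Update number $t$, which inserts or deletes an edge $uv$, is processed as follows.
\begin{enumerate}
\item Discard every inner node that
\begin{enumerate}
\item[(a)] contains $\ell_u$, $\ell_v$, or $uv$, or
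\item[(b)] has a stamp larger than $t^-$.
\end{enumerate}
Let $\F$ be the set of roots of the remaining subtrees.
\item Add the leaf $\{uv\}$, with boundary $\{u,v\}$, to $\F$, or remove it from $\F$, according to the update. Refresh the boundaries of $\{\ell_u\}$ and $\{\ell_v\}$. This takes constant time with degree counters, since a loop has empty boundary exactly when its vertex is isolated in $G$.
\item Build a hierarchy over $\F$ by Lemma~\ref{lem:build}, and stamp its inner nodes with $t$. The members of $\F$ keep their subtrees.
\end{enumerate}
At the end of a phase we apply Lemma~\ref{lem:build} to the singletons of $E$, and start again with all stamps equal to $0$.

\begin{lemma}\label{lem:correct}
Steps 1--3 produce a hierarchy of the updated graph. Every surviving node other than $\{\ell_u\}$ and $\{\ell_v\}$ keeps its boundary.
\end{lemma}

\begin{proof}
New inner nodes are placed above older ones, so stamps never increase towards the leaves. Hence the discarded nodes form an ancestor-closed set. After Step~2, the family $\F$ is therefore a partition of the new set $E$.

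Let $B$ be a surviving node other than $\{\ell_u\}$ and $\{\ell_v\}$. It contains none of $\ell_u$, $\ell_v$, $uv$. Because of the loops, $V(E\setminus B)$ contains $u$ and $v$ both before and after the update, so it does not change. Thus $\partial B$ and $\inter B$ do not change, and $B$ stays well-linked. Singletons and $E$ are always well-linked, so Lemma~\ref{lem:build} applies in Step~3.
\end{proof}

\subsection{Bounding the height and the running time}

\begin{lemma}\label{lem:height}
The height of the hierarchy never exceeds some $h=O(\log^2 n)$.
\end{lemma}

\begin{proof}
After update $t$, every inner node either has stamp $t$ or was already present after update $t^-$, where ``after update $0$'' means at the start of the phase. By induction, all stamps belong to the sequence $t,\,t^-,\,(t^-)^-,\dots,0$, which has at most $\log n+2$ terms. The nodes with a given stamp were created together, as part of one tree of height $O(\log n)$. So a root-to-leaf path contains $O(\log n)$ of them.
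\end{proof}

\begin{lemma}\label{lem:time}
The amortized update time is $2^{O(K^3)}\log^4 n$.
\end{lemma}

\begin{proof}
Consider update $t$, and let $t-t^-=2^j$. Call a node \emph{old} if its record was present after update $t^-$. Each of the $2^j$ updates $s$ with $t^-<s\le t$ satisfies $s^-\ge t^-$. So these updates discard old nodes only by rule~(a), and each discards at most $3h$ of them.

Now consider the family $\F$ in Step~3 of update $t$. By rule~(b), each member is either a leaf created by one of these $2^j$ updates, or an old node. In the latter case, the parent it had after update $t^-$ has been discarded since then. Therefore
\[ |\F|\le 2^j(1+3h\Delta). \]

Step~1 discards at most $|\F|$ nodes, since each has at least two children. We find them by walking up from at most three leaves and down from the root. With Lemmas~\ref{lem:build} and~\ref{lem:height}, update $t$ thus takes time $2^j\cdot 2^{O(K^3)}\log^3 n$.

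Among the first $q$ updates of a phase, at most $q/2^j$ have a given value of $j$, and $0\le j\le\log n$. Their total time is therefore $q\cdot2^{O(K^3)}\log^4 n$. Finally, $|E|\le(K+1)n$, so the rebuild at the end of a phase takes time $2^{O(K^3)}n\log n$. We charge it to the $n$ updates of that phase.
\end{proof}

\section{Proof of Lemma~\ref{lem:promise}}\label{sec:wrap}

We maintain the hierarchy of Section~\ref{sec:update} and store some more information at its nodes.

\subsection{Data structure}

\paragraph{The decomposition.}
A leaf $A$ stores the decomposition $\D_A$ with the single bag $V(A)$. An inner node $A$, whose children form the packing $\F_A$, stores the decomposition $\D_A$ obtained from a local decomposition of $\F_A$ by adding $\partial A$ to every bag. Root each $\D_A$ arbitrarily. For every child $B$ of $A$, attach the root of $\D_B$ to the marked leaf of $B$ in $\D_A$. Let $\T_A$ be the tree assembled in this way from $A$ and its descendants. Our output is $\T_E$.

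We show by induction that $\T_A$ is a tree decomposition of the graph $(V(A),A)$ whose root bag contains $\partial A$. This is clear for leaves. For an inner node $A$, every element of $A$ belongs to a child $B$ and is covered by $\T_B$. It remains to check that the occurrences of each $v\in V(A)$ are connected. If $v\in\inter B$ for a child $B$, then $v$ occurs only in $\T_B$. Otherwise $v\in W(\F_A)$, and its occurrences in $\D_A$ are connected. Whenever such a vertex $v$ occurs in some $\T_B$, it belongs to $\partial B$. It then lies in both bags of the edge that joins $\T_B$ to $\D_A$.

Apply Lemma~\ref{lem:torso}, in the current graph, to $\F_A$ and to $A$. It shows that the bags of $\D_A$ have size at most $(3\tw(G)+3)+(3\tw(G)+3)$. Leaves of the hierarchy have bags of size at most $2$. So $\T_E$ has width at most $6\tw(G)+5$. Each node $A$ also stores the width of $\T_A$, computed from $\D_A$ and the values at its children.

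\paragraph{The sentence.}
If $\varphi$ is given, let $G_A$ be the graph $(V(A),A)$ without its loops, with boundary $\partial A$ listed in increasing order. Each node $A$ stores the type of $G_A$, as given by Theorem~\ref{thm:types} for $\varphi$ and $w$. For a leaf, $G_A$ has at most two vertices. For an inner node, $G_A$ is glued from the at most $\Delta$ graphs $G_B$ of its children. In both cases, the type is obtained in time bounded by a computable function of $K$ and $\varphi$. The type at the root tells whether $G_E=G$ satisfies $\varphi$.

\subsection{Complexity analysis}

The information stored at a node depends only on the sets in its subtree and on their boundaries. By Lemma~\ref{lem:correct}, an update leaves it valid at all surviving nodes except $\{\ell_u\}$ and $\{\ell_v\}$, whose ancestors are discarded. So we compute it, bottom-up, only for these two leaves and for the new nodes. The decomposition $\T_B$ of each $B\in\F$ is reattached by changing one tree edge.

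Without the types, this takes time $2^{O(K^3)}$ per new node, so the bound of Lemma~\ref{lem:time} continues to hold. At initialization every inner node has two children and an empty torso, so the total time is $O(n)$. The types cost a further factor computable from $K$ and $\varphi$. This proves Lemma~\ref{lem:promise}.\qed

\section{Conclusions}\label{sec:concl}

We have derived the dynamic treewidth theorem from two lemmas on well-linked sets and a rebuilding schedule. Even Bodlaender's algorithm is only a convenience. Lemma~\ref{lem:build} works with any constant-factor approximation of treewidth, such as that of~\cite{Kor21}, at the price of a larger $\Delta=2^{O(K)}$. Minimum width is needed only in Section~\ref{sec:wrap}. There the torsos have $2^{O(K)}$ vertices, so the algorithm of Arnborg, Corneil, and Proskurowski~\cite{ACP87} handles each of them in time $2^{O(K^2)}$.

In Lemma~\ref{lem:promise}, the expensive updates occur at times that are known in advance. It would be interesting to know whether their work can be spread out, so as to obtain a worst-case bound with an equally short proof.

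\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We remove the promise by postponing insertions, as in~\cite{EGIS96,KMNPS23}. No separate test of the treewidth is needed, because a large width of the maintained decomposition already certifies a large treewidth.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the data structure of Lemma~\ref{lem:promise}, with $K=6k+6$, on a spanning subgraph $G_0$ of $G$. Keep the set $L=E(G)\setminus E(G_0)$ in a balanced search tree. An inserted edge is put into $L$. A deleted edge is removed from $L$ or from $G_0$, whichever contains it. After either kind of update, we move edges from $L$ to $G_0$ one at a time, for as long as $L$ is nonempty and the maintained width is at most $6k+5$.

An edge enters $G_0$ only when $\tw(G_0)\le 6k+5$, and one edge raises the treewidth by at most one. So the promise $\tw(G_0)\le K$ always holds. When the moves stop, there are two cases.
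\begin{itemize}
\item The width is at most $6k+5$. Then $L$ is empty and $G_0=G$. We hold the required decomposition, and we know whether $G\models\varphi$.
\item The width exceeds $6k+5$. Since it is at most $6\tw(G_0)+5$, we have $\tw(G)\ge\tw(G_0)>k$. We show the marker.
\end{itemize}
Each insertion into $G$ causes at most one insertion into $G_0$, and each deletion from $G$ causes at most one deletion from $G_0$. Hence the first $q$ updates of $G$ cause at most $q$ updates of $G_0$ and $O(q)$ operations on $L$. The time bounds follow from Lemma~\ref{lem:promise}.
\end{proof}

\end{document}
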